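# The full Smith normal form of a random integer matrix, uniformly in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Stanley found the limiting law of the first $n-1$ invariant factors of an $n\times n$ matrix with uniform entries in $\{-k,\dots,k\}$, for fixed $n$ and $k\to\infty$. We determine the joint law of all $n$ invariant factors and the determinant. The result holds in total variation, with a power-saving error, uniformly for $2\le n\le k^{1/200}$, and for a class of entry distributions. In particular, it allows $n\to\infty$ with polynomially bounded entries. For these distributions we prove the conjecture of Nguyen and Wood on square-free determinants. For uniform entries we also prove a prime number theorem for determinants of growing dimension.

## 1. Introduction

Write $d_1(M)\mid d_2(M)\mid\cdots$ for the diagonal entries of the Smith normal form $\mathrm{SNF}(M)$, and put $\kappa_n=\zeta(2)\cdots\zeta(n)$. The *uniform model* has independent entries uniform on $\{-k,\dots,k\}$.

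### 1.1 Previous results

**Fixed dimension.** Let $M$ be $n\times m$ with $m\le n$, in the uniform model. Building on Ekedahl [E], Wang and Stanley [WS, Theorem 3.8] considered the event that the first $r\le\min(m,n-1)$ invariant factors take prescribed values. They proved that its probability tends to a product of local densities as $k\to\infty$. The last invariant factor of a square matrix is excluded.

For fixed $n$ the last factor can be studied through equidistribution of Hecke points; see [COU] and the account in [KW, §2]. In this way Kotsovolis and Woo [KW] showed that $|\det M|$ is prime with probability asymptotic to $1/(\kappa_n n\log k)$. Using exponential sums, Ostafe and Shparlinski [OS] showed that $\det M$ is square-free with probability $1/\kappa_{n+1}+O_n(k^{-\gamma_n})$, where $\gamma_n>1/2$. None of these results is uniform in $n$.

**Growing dimension.** Wood [W] determined the limiting law of the cokernel at finitely many primes. Recent extensions such as [A1, A2] are also local.

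The strongest global results I know of are due to Nguyen and Wood [NW]. They allow i.i.d. entries that are bounded by a power of $n$ and are not too concentrated modulo any prime. For square matrices they find the limiting probability that the cokernel is cyclic, or is a given group times a cyclic group. They leave open the probability that $\det M$ is square-free, and conjecture that it tends to the upper bound given by the local Cohen–Lenstra laws. That bound is
$$\prod_p\Big(1+\frac1{p-1}\Big)\prod_{i\ge1}(1-p^{-i})=\prod_{j\ge2}\zeta(j)^{-1}\approx0.4358 .$$
(The display in the arXiv version of [NW, §1.1] carries an additional factor $\zeta(2)^{-1}$, which this computation shows should be absent.)

### 1.2 New results

Throughout, $R=k^{1/200}$, and **all implied constants are absolute**.

Call a random integer matrix *admissible* if it has at most $R$ rows and at most $R$ columns, its entries are independent, and every entry $x$ satisfies
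$$|x|\le k,\qquad \sum_{j\in\mathbb Z}\big|\mathbb P(x=j+1)-\mathbb P(x=j)\big|\le R/k. \tag{1}$$
The entries need not be identically distributed. The uniform model is admissible when $k\ge n^{200}$. Condition (1) also holds for every unimodal law on $\{-k,\dots,k\}$ whose largest atom is at most $R/(2k)$.

Let $\widetilde M$ be the real matrix obtained by adding independent uniform $[-\frac12,\frac12]$ variables to the entries of $M$. For $h\in\mathbb Z$ put
$$F(h)=\mathbb P\big(|\det\widetilde M-h|\le\tfrac12\big).$$
For a nonsingular $n\times n$ Smith form $D$, let $L(D)$ be the number of lattices $\Lambda\subseteq\mathbb Z^n$ with $\mathbb Z^n/\Lambda\cong\operatorname{coker}D$. Put
$$w(D)=\frac{L(D)}{\kappa_n(\det D)^{n-1}}.$$

**Theorem 1.** *Let $M$ be an admissible $n\times n$ matrix, $n\ge2$. Then*
$$\mathbb P(\det M=0)+\sum_{h\ne0}\ \sum_{D:\ \det D=|h|}\Big|\mathbb P\big(\det M=h,\ \mathrm{SNF}(M)=D\big)-F(h)\,w(D)\Big|\ll k^{-1/200}.$$

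We also obtain a uniform version of the Wang–Stanley theorem for all matrix shapes and all events. Let $\widehat M$ be a Haar-random matrix over $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$ of the same shape as $M$.

**Theorem 2.** *Let $M$ be an admissible $n\times m$ matrix with $m\le n$ and $n\ge 2$, and let $r=\min(m,n-1)$. The laws of $(d_1,\dots,d_r)(M)$ and $(d_1,\dots,d_r)(\widehat M)$ are at total variation distance $O(k^{-1/200})$.*

Theorem 1 has the following consequences.

**Corollary 3.** *For admissible $n\times n$ matrices with $n\ge 2$,*
$$\mathbb P(\det M\text{ is square-free})=\frac1{\zeta(2)\cdots\zeta(n+1)}+O(k^{-1/200}).$$
*In particular, the Nguyen–Wood conjecture holds for admissible matrices, for example for entries uniform on $\{-n^{200},\dots,n^{200}\}$.*

**Corollary 4.** *In the uniform model, as $k\to\infty$ and uniformly for $2\le n\le k^{1/400}$,*
$$\mathbb P(|\det M|\text{ is prime})=\frac{1+o(1)}{\kappa_n\, n\log(k\sqrt n)}.$$

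**Corollary 5.** *Let $n\ge2$.*

(a) *Let $M$ be admissible and $n\times n$. When $\det M\neq0$, choose $\Lambda$ uniformly among the sublattices of $\mathbb Z^n$ of index $|\det M|$. The laws of $\operatorname{coker}M$ and $\mathbb Z^n/\Lambda$ are at total variation distance $O(k^{-1/200})$.*

(b) *Fix $n$. Suppose a property of $\mathbb Z^n/\Lambda$ has limiting density $\beta$ among sublattices of index at most $V$, as $V\to\infty$. Then in the uniform model $\operatorname{coker}M$ has that property with probability tending to $\beta$ as $k\to\infty$.*

Corollary 5 explains why the probability of a cyclic cokernel agrees with the density of cocyclic lattices in [NS], a question raised in [WS, §4.4.1].

**Scope.** The main novelty is control of the last invariant factor while the dimension grows polynomially in $k$. For fixed $n$, the error term in [OS] is better than that in Corollary 3. The exponent $200$ is not optimized. Bounded entries, such as $\pm1$, are not covered, so the Nguyen–Wood conjecture is not settled in full.

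**Method.** We condition on the top left $(n-1)\times(n-1)$ block $N$. The determinant is then a bilinear form in the last row and column plus a multiple of the corner entry; this expansion is used for symmetric matrices in [CTV]. Section 3 shows that the dual of the row lattice of $N$ has few short vectors, and that the nonzero ones have very large denominators. Section 4 uses this in a circle method argument to show that the law of $\det M$ is almost invariant under a long progression of shifts. Section 5 identifies the shift-averaged law, using the sieve of Section 2.

## 2. A sieve uniform in the dimension

We may assume that $k$ exceeds a large absolute constant. For a vector or matrix, $|\cdot|$ is the largest absolute value of an entry, and $\|\cdot\|$ is the corresponding distance to the nearest integer point. The divisor function is $\tau$ and the Möbius function is $\mu$. Put
$$T=R^3.$$

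By (1), each entry $x$ satisfies
$$\mathbb P(x=j)\le \frac Rk,\qquad \mathbb P(x\equiv j \bmod q)\le\frac1q+\frac Rk,\qquad \|\mathrm{law}(x+s)-\mathrm{law}(x)\|_1\le\frac{|s|R}k. \tag{2}$$
The middle bound holds because the masses of two residue classes differ by at most the sum in (1).

Let $B$ be an integer matrix with $m$ columns and more than $m$ rows. Write $g(B)$ for the gcd of its $m\times m$ minors. If they all vanish, set $g(B)=\infty$, which we regard as divisible by every integer. If $m=0$, set $g(B)=1$.

Suppose $B$ consists of the first $m$ columns of $M$ and $g(B)=t<\infty$. Then $d_1(M)\cdots d_m(M)$, the gcd of all $m\times m$ minors of $M$, divides $t$. Hence
$$(d_1,\dots,d_m)(M)=d^{(t)}(M), \tag{3}$$
where $d^{(t)}(M)$ denotes the first $m$ invariant factors of $M \bmod t$, written as divisors of $t$. The same holds over $\widehat{\mathbb Z}$ and $\mathbb Z_p$.

**The Haar model.** Let $m\le n$ and let $\Lambda\subseteq\mathbb Z_p^m$ have finite index. The rows of a Haar $n\times m$ matrix generate $\Lambda$ exactly when they lie in $\Lambda$ and span $\Lambda/p\Lambda$. This has probability
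$$[\mathbb Z_p^m:\Lambda]^{-n}\prod_{i=n-m+1}^n(1-p^{-i}). \tag{4}$$
The Hermite normal form gives the classical identity
$$\sum_{\Lambda\subseteq\mathbb Z^m}[\mathbb Z^m:\Lambda]^{-s}=\zeta(s)\zeta(s-1)\cdots\zeta(s-m+1). \tag{5}$$
For $m<n$, (4) and (5) show that $\hat g=g(\widehat B)$ is almost surely a positive integer, and that
$$\mathbb E\,\hat g^{3/4}=\prod_{i=n-m+1}^n\frac{\zeta(i-3/4)}{\zeta(i)}\ll1. \tag{6}$$
From now on $\widehat M$ and $\widetilde M$ are independent.

**Lemma 6.** *For admissible $M$ and $q\ge1$, there is a coupling of $M$ with $(\widehat M,\widetilde M)$ such that $M\equiv\widehat M\pmod q$ and $|M-\widetilde M|\le q$ outside an event of probability at most $qR^3/k$.*

*Proof.* For each entry $x$, let $x^*$ be the copy of $x$ from which the entry of $\widetilde M$ is built. Let $\rho\in\{0,\dots,q-1\}$ be the residue of the entry of $\widehat M$. The law of $q\lfloor x^*/q\rfloor+\rho$ is the law of $x$ averaged over blocks of length $q$. By (1) it is within $qR/k$ of the law of $x$ in $\ell^1$. Couple each of the at most $R^2$ entries optimally. ∎

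The first half of the next proof is Ekedahl's sieve, in the row-and-column exposure form used in [NP, NW].

**Lemma 7.** *If $B$ is admissible and has more rows than columns, then $\mathbb P(g(B)>T)\ll R^{-2}$.*

*Proof.* Let $B$ have $m$ columns. Let $N_j$ and $B_j$ be its leading $j\times j$ and $(j+1)\times j$ blocks, and expose them in the order $N_1,B_1,N_2,B_2,\dots$. Call a prime *large* if it exceeds $R^4$. Say that step $j$ succeeds if $\det N_j\ne0$ and $B_j$ has rank $j$ modulo every large prime. Step $0$ succeeds by convention.

Suppose step $j-1$ succeeds. Then $\det N_j$ is a nonconstant affine function of its corner entry, so it vanishes with probability at most $R/k$. Otherwise it has $O(R)$ large prime factors, because $|\det N_j|\le(Rk)^R$.

Modulo each such prime $p$, the kernel of $N_j$ is a line, since $N_j$ contains $B_{j-1}$. By (2), the new row of $B_j$ annihilates this line with probability at most $2R^{-4}$. So step $j$ fails with conditional probability $O(R^{-3})$.

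Therefore, outside an event of probability $O(R^{-2})$, the number $g(B)$ is finite and has no large prime factor. If it also exceeds $T$, it has a divisor $\ell\in(T,TR^4]$. The event $\ell\mid g(B)$ depends only on $B\bmod\ell$. By Lemma 6, (6) and the bound $\tau(g)\ll g^{1/12}$,
$$\sum_{T<\ell\le TR^4}\mathbb P(\ell\mid g(B))\le\mathbb E\big[\tau(\hat g)\mathbf 1_{\hat g>T}\big]+R^{17}/k\ll T^{-2/3}=R^{-2}.\qquad∎$$

**Lemma 8.** *Let $M$ be admissible with $n$ rows, and let $B$ consist of its first $m<n$ columns. For $1\le t\le T$, let $\Psi_t(\rho,x)$ be a measurable function of a matrix $\rho$ modulo $t^2$ and a real matrix $x$, with $|\Psi_t|\le2$. Put $\Psi_t=0$ for $t>T$. Suppose there is a set $\Omega$ with $\mathbb P(\widetilde M\notin\Omega)\ll R^{-2}$ such that*
$$|\Psi_t(\rho,x')-\Psi_t(\rho,x)|\ll R^{-10}\qquad(x\in\Omega,\ |x'-x|\le T^2).$$
*Then*
$$\mathbb E\,\Psi_{g(B)}(M,M)=\mathbb E\,\Psi_{\hat g}(\widehat M,\widetilde M)+O(1/R).$$

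*Proof.* Write $g=g(B)$ and set
$$S=\sum_{t\ell\le T}\mu(\ell)\,\mathbf 1_{t\ell\mid g}\,\Psi_t(M,M),\qquad J=\sum_{t\ell\le T}\mathbf 1_{t\ell\mid g}.$$
If $g\le T$, Möbius inversion gives $S=\Psi_g(M,M)$. In all cases $|S|\le2J$.

Expand $J^2$ into at most $T^4$ terms and apply Lemma 6 to each, with a modulus at most $T^2$. This gives
$$\mathbb EJ^2\le\mathbb E\,\tau(\hat g)^4+T^6R^3/k\ll1.$$
By Cauchy–Schwarz and Lemma 7, $\mathbb ES=\mathbb E\Psi_g(M,M)+O(1/R)$. Define $\widehat S$ in the same way from $\hat g$ and $\Psi_t(\widehat M,\widetilde M)$. By (6), the same argument gives $\mathbb E\widehat S=\mathbb E\Psi_{\hat g}(\widehat M,\widetilde M)+O(1/R)$.

For each pair $(t,\ell)$, apply Lemma 6 with $q=t^2\ell\le T^2$. Since $\widehat M$ and $\widetilde M$ are independent, the corresponding terms of $\mathbb ES$ and $\mathbb E\widehat S$ differ by
$$\ll R^9/k+R^{-10}+R^{-2}\,\mathbb P(t\ell\mid\hat g).$$
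Summing over the at most $T^2$ pairs gives $O\big(R^{-4}+R^{-2}\mathbb E\tau(\hat g)^2\big)=O(R^{-2})$. ∎

**Proof of Theorem 2.** Let $B$ consist of the first $r$ columns, and let $\mathcal S$ be any set of $r$-tuples. Apply Lemma 8 with $\Psi_t(\rho,x)=\mathbf 1[d^{(t)}(\rho)\in\mathcal S]$, and use (3). The events $g(B)>T$ and $\hat g>T$ have probability $O(R^{-2})$, by Lemma 7 and (6). ∎

## 3. The top left block

From now on $M$ is admissible and $n\times n$, and $m=n-1\ge1$. Write
$$M=\begin{pmatrix}N&c\\ r^{\mathsf T}&a\end{pmatrix},\qquad B=\begin{pmatrix}N\\ r^{\mathsf T}\end{pmatrix},\qquad X=\begin{pmatrix}c\\ a\end{pmatrix},\qquad\Delta=\det N,$$
and put $d(M)=(d_1,\dots,d_m)(M)$.

Call a real $m\times m$ matrix $N$ *regular* if it is invertible and $|N^{-1}|\le R^4/k$. A regular matrix has $|\det N|\ge1$, because $|\det N^{-1}|\le(R^5/k)^m$. The next lemma is the standard distance argument (compare [RV]).

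**Lemma 9.** *The top left blocks of $M$ and of $\widetilde M$ are each regular with probability $1-O(R^{-2})$.*

*Proof.* Let $z_i$ be the $i$-th row. Given the other rows, choose $u_i$ orthogonal to them with $|u_i|=1$. Condition also on all entries of $z_i$ except one at which $u_i$ has coordinate $\pm1$. The remaining entry has atoms, or density, at most $R/k$. Hence $\mathbb P(|u_i\cdot z_i|\le k/R^4)\ll R^{-3}$.

If none of these $m$ events occurs, the vectors $u_i/(u_i\cdot z_i)$ are the columns of the inverse, and the block is regular. ∎

For a regular integer matrix $N$ with $|N|\le k$, define
$$\Gamma=N^{-\mathsf T}\mathbb Z^m/\mathbb Z^m,\qquad \mathcal C=\{\xi\in\Gamma:\|\xi\|\le R^{12}/k\}.$$
The group $\Gamma$ has order $|\Delta|\le(Rk)^m$. We record two counting facts.

**(F1)** We have $\#\mathcal C\le R^{14m}$. Indeed, represent $\xi\in\mathcal C$ by a vector with $|\xi|\le R^{12}/k$. It is determined by the integer vector $b=N^{\mathsf T}\xi$, which satisfies $|b|\le R^{13}$.

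**(F2)** Every coset of $N^{\mathsf T}\mathbb Z^m$ has at most $R^{6m}$ points in $[-k,k]^m$. Indeed, two such points differ by $N^{\mathsf T}z$ with $z\in\mathbb Z^m$ and $|z|\le2R^5$.

Put $Q=R^{72m}$. Call $N$ *good* if it is regular and every nonzero element of $\mathcal C$ has order greater than $Q$.

**Lemma 10.** *The block $N$ is good with probability $1-O(1/R)$.*

*Proof.* Let $g_i$ be the gcd of the maximal minors of $N$ with row $i$ deleted. By Lemma 7 applied to transposes, and by Lemma 9, outside an event of probability $O(1/R)$ the matrix $N$ is regular and all $g_i\le T$.

Suppose this holds but $N$ is not good. Take a nonzero $\xi\in\mathcal C$ of order at most $Q$, with $b=N^{\mathsf T}\xi$ as in (F1). Choose a nonzero coordinate $\alpha=\xi_i$. Cramer's rule gives
$$\alpha\det N=\det(N\text{ with row }i\text{ replaced by }b^{\mathsf T}). \tag{7}$$
Here $\alpha$ is a nonzero fraction in $(-\frac12,\frac12)$ with denominator at most $Q$. So $(i,b,\alpha)$ lies in a fixed set of at most $R\cdot R^{14m}Q^2$ triples.

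Fix such a triple, and fix the rows other than the $i$-th, with $g_i\le T$. Then (7) prescribes the value of $\det N$. We count the choices of row $i$ in $[-k,k]^m$ for which $N$ is regular and (7) holds.

Suppose $z_0$ is one such choice, giving the matrix $N_0$. Any other choice $z$ gives the same determinant, so $z-z_0$ lies in the rational span of the fixed rows. The integer points of this span form $g_i$ cosets of the lattice generated by those rows. That lattice is contained in $N_0^{\mathsf T}\mathbb Z^m$. By (F2) applied to $N_0$, there are at most $TR^{6m}$ choices. Each has probability at most $(R/k)^m$.

Summing over triples, the total probability is at most
$$R^{1+14m}Q^2\cdot TR^{7m}k^{-m}=R^{4-35m}.\qquad∎$$

## 4. Shift invariance

Fix a good $N$ and put $H=\sqrt k\,|\Delta|$. In this section all probabilities are conditional on $N$. Define
$$f_{t,d}(h)=\mathbb P\big(g(B)=t,\ d(M)=d,\ \det M=h\big).$$

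**Proposition 11.** *We have*
$$\sum_{t\le T}\sum_d\ \max_{s\in t^2\mathbb Z,\ |s|\le H}\ \big\|f_{t,d}(\cdot+s)-f_{t,d}\big\|_1\ll1/R.$$

*Proof.* Put $y=N^{-\mathsf T}r$, so that $|y|\le R^5$. Then
$$\det M=v\cdot X,\qquad v=\Delta\,(-y,1)\in\mathbb Z^n.$$
In particular $|\det M|\le kR^6|\Delta|$.

The coordinates of $v$ are the signed maximal minors of $B$. So on the event $g(B)=t$, we have $t\mid\Delta$ and $v/t$ is primitive. It follows that on this event *the class of $y$ in $\Gamma$ has order exactly $o=|\Delta|/t$.* We consider only $t\mid\Delta$, since otherwise $f_{t,d}=0$.

**Step 1: smoothing the last column.** Let $\eta=R^6/k$ and $e(\theta)=e^{2\pi i\theta}$. On $\mathbb R/\mathbb Z$, let $\psi(\theta)=\cos(\pi\theta/\eta)$ for $|\theta|\le\eta/2$, and $\psi=0$ elsewhere. Let $Y\in\mathbb Z^n$ be independent of $M$, with independent coordinates of law
$$\mathbb P(Y_i=j)=|\hat\psi(j)|^2/\|\psi\|_2^2.$$
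The characteristic function of $Y_i$ is $\chi=\psi*\psi/\|\psi\|_2^2$, which vanishes for $\|\theta\|>\eta$. Parseval's identity for $\psi'$ gives $\mathbb EY_i^2=1/(4\eta^2)$.

Define $f'_{t,d}$ like $f_{t,d}$, with $X$ replaced by $X+tY$. By (2),
$$\|\mathrm{law}(X+tY)-\mathrm{law}(X)\|_1\le\frac{ntR}{2\eta k}\le\frac1R.$$
Since $X$ is independent of $B$,
$$\sum_{t\le T}\sum_d\|f'_{t,d}-f_{t,d}\|_1\le\sum_{t\le T}\frac{\mathbb P(g(B)=t)}R\le\frac1R. \tag{8}$$

**Step 2: the Fourier transform.** Fix $t$ and $d$, and drop them from the notation $f,f'$. Let $\mathcal E$ be the event $\{g(B)=t,\ d(M)=d\}$. By (3), adding $tY$ to the last column does not affect $\mathcal E$. Hence
$$\widehat{f'}(\theta):=\sum_hf'(h)e(\theta h)=\mathbb E\Big[\mathbf 1_{\mathcal E}\,e(\theta\, v\cdot X)\prod_{i=1}^n\chi(t\theta v_i)\Big].$$
Since $v_n=\Delta$, this vanishes unless
$$\theta=\frac{j+u}{t\Delta},\qquad j\in\mathbb Z/t|\Delta|\mathbb Z,\qquad|u|\le\eta. \tag{9}$$
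For such $\theta$, the product vanishes unless $\|(j+u)y\|\le\eta$. That inequality implies $\|jy\|\le\eta(1+R^5)\le R^{12}/k$. Therefore, on the arc (9),
$$|\widehat{f'}(\theta)|\le\pi_j:=\mathbb P(\mathcal E\text{ and }jy\in\mathcal C).$$
The number $\pi_j$ depends only on $j\bmod o$, and $\pi_0=\mathbb P(\mathcal E)$.

**Step 3: the arcs with $j\not\equiv0\pmod o$.** On $\mathcal E$, the elements $jy$ for $j\bmod o$ are distinct. So (F1) gives
$$\sum_{j\bmod o}\pi_j\le\#\mathcal C\le R^{14m}.$$

Let $j$ have order $q>1$ in $\mathbb Z/o\mathbb Z$. On $\mathcal E$, the element $jy$ has order $q$. If $q\le Q$, then $\pi_j=0$ because $N$ is good.

Now let $q>Q$ and $\pi_j>0$. Then $j\Gamma$ contains an element of order $q$, so multiplication by $j$ on $\Gamma$ has kernel of size at most $|\Delta|/Q$. Thus $jy\in\mathcal C$ confines $y$ to at most $R^{14m}|\Delta|/Q$ classes of $\Gamma$. Each class corresponds to a coset of $N^{\mathsf T}\mathbb Z^m$ for $r$. By (F2) and (2), it has probability at most $R^{6m}(R/k)^m$. Since $|\Delta|\le(Rk)^m$, we get $\pi_j\le R^{22m}/Q$.

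Multiplying the bound on the sum by the bound on the maximum,
$$\sum_{0<j<o}\pi_j^2\le R^{36m}/Q\le R^{-36}. \tag{10}$$

**Step 4: conclusion.** Let $s\in t^2\mathbb Z$ with $|s|\le H$. If $o\mid j$, then $sj/(t\Delta)$ is an integer. So on these arcs
$$|e(s\theta)-1|\ll H\eta/|\Delta|=R^{-94}.$$
Each class modulo $o$ accounts for $t^2$ of the arcs (9), each of length $2\eta/(t|\Delta|)$. By Parseval and (10),
$$\|f'(\cdot+s)-f'\|_2^2\ll\frac{t\eta}{|\Delta|}\big(R^{-188}\pi_0^2+R^{-36}\big).$$

The function $f(\cdot+s)-f$ is supported on $O(kR^6|\Delta|)$ integers, and $t\eta kR^6\le R^{15}$. Applying Cauchy–Schwarz on this support gives
$$\|f(\cdot+s)-f\|_1\le2\|f-f'\|_1+O\big(R^{-86}\pi_0+R^{-21/2}\big).$$

It remains to sum over $t$ and $d$. The first terms are controlled by (8), and the numbers $\pi_0$ sum to at most $1$. A tuple $d$ that occurs is determined by an abelian group of order at most $T$, and there are at most $\ell$ abelian groups of order $\ell$. So there are at most $T^3=R^9$ pairs $(t,d)$, and the last terms contribute $O(R^{-3/2})$. ∎

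## 5. Proof of Theorem 1

If $N$ is regular, then given the other entries, at most one value of $a$ makes $\det M=0$. So $\mathbb P(\det M=0)\ll R^{-2}$.

For $h\ne0$ and an $m$-tuple $d$, at most one Smith form $D$ begins with $d$ and has determinant $|h|$. Put $w(h,d)=w(D)$ if it exists, and $w(h,d)=0$ otherwise. It suffices to prove that
$$\mathbb E\,\varphi(\det M,d(M))=\sum_{h\ne0}\sum_d\varphi(h,d)F(h)w(h,d)+O(1/R) \tag{11}$$
uniformly over functions $\varphi$ with $|\varphi|\le1$ and $\varphi(0,\cdot)=0$. The theorem then follows by taking $\varphi$ to be the sign of the discrepancy.

Let $w(h)=\sum_dw(h,d)$. By (5),
$$w(h)=\frac1{\kappa_n}\sum_{h_1\cdots h_{m}\mid h}h_1^{-1}h_2^{-2}\cdots h_m^{-m}\ \le\ \sum_{\ell\mid h}\frac1\ell\ \ll\ \log\log(10|h|). \tag{12}$$
All integers $h$ that contribute below satisfy $|h|\le R^{O(R)}$, and so $w(h)\ll\log R$.

### Step 1: averaging over shifts

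For a real $n\times n$ matrix $x$ with top left block $N(x)$, put
$$H(x)=\sqrt k\,\max(1,|\det N(x)|),\qquad I(x)=[\det x,\ \det x+H(x)].$$
For $t\le T$ and a matrix $\rho$ modulo $t^2$, define
$$\Psi_t(\rho,x)=\frac{t^2}{H(x)}\sum_{\substack{h\in I(x)\cap\mathbb Z\\ h\equiv\det\rho\ (\mathrm{mod}\ t^2)}}\varphi\big(h,d^{(t)}(\rho)\big).$$
Then $|\Psi_t|\le2$. Put $\Psi_t=0$ for $t>T$.

Suppose $N$ is good and $g(B)=t\le T$. Up to an error $O(T^2/\sqrt k)$, the value $\Psi_t(M,M)$ is the average of $\varphi(\det M+s,d(M))$ over $s\in t^2\mathbb Z\cap[0,H]$. This set of shifts depends only on $t$ and $N$. Proposition 11 and Lemmas 7 and 10 therefore give
$$\mathbb E\,\varphi(\det M,d(M))=\mathbb E\,\Psi_{g(B)}(M,M)+O(1/R). \tag{13}$$

### Step 2: separating the real and $p$-adic parts

We check the hypothesis of Lemma 8 with $\Omega=\{x:|x|\le2k,\ N(x)\text{ regular}\}$. The required probability bound is Lemma 9.

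Let $x\in\Omega$ and $|x'-x|\le R^6$. Use the block notation of Section 3 for $x$, and primes for $x'$. In operator norm, $N^{-1}$ is at most $R^5/k$ and $N'-N$ is at most $R^7$. Hence
$$\Delta'=\Delta\big(1+O(R^{13}/k)\big),\qquad \|N'^{-1}-N^{-1}\|_{\rm op}\ll R^{17}/k^2.$$
The vectors $r$ and $c$ have Euclidean length $O(k\sqrt R)$. So the Schur complement $\sigma=a-r^{\mathsf T}N^{-1}c$ satisfies $|\sigma|\ll kR^6$ and $|\sigma'-\sigma|\ll R^{18}$. Since $\det x=\Delta\sigma$,
$$|\det x'-\det x|\ll R^{19}|\Delta|=R^{-81}H(x).$$
Thus the endpoints and the length of $I(x)$ change by $O(R^{-81}H(x))$. It follows that $\Psi_t$ changes by $O(R^{-81}+t^2/H(x))=O(R^{-81})$.

Lemma 8, (3) and independence now give
$$\mathbb E\,\Psi_{g(B)}(M,M)=\sum_{h\ne0}\sum_d\varphi(h,d)\,F^*(h)\sum_{t\le T}w_t(h,d)+O(1/R), \tag{14}$$
where
$$F^*(h)=\mathbb E\,\frac{\mathbf 1[h\in I(\widetilde M)]}{H(\widetilde M)},\qquad w_t(h,d)=t^2\,\mathbb P\big(\hat g=t,\ d(\widehat M)=d,\ \det\widehat M\equiv h\bmod t^2\big).$$

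### Step 3: the arithmetic factor

Given $\widehat B$ with $\hat g=t$, the determinant of $\widehat M$ is uniform on $t\widehat{\mathbb Z}$. Hence
$$\sum_dw_t(h,d)=t\,\mathbf 1_{t\mid h}\,\mathbb P(\hat g=t). \tag{15}$$
We claim that, for $h\neq0$,
$$\sum_{t\ge1}w_t(h,d)=w(h,d). \tag{16}$$

By (15) the sum is finite. By independence of the primes it equals $\prod_p\sum_{\nu\ge0}W_{p,\nu}(h)$, where
$$W_{p,\nu}(z)=p^{2\nu}\,\mathbb P\big(g(B_p)=p^\nu,\ d(M_p)=d_p,\ \det M_p\equiv z\bmod p^{2\nu}\big),\qquad z\in\mathbb Z_p.$$
Here $M_p$ is Haar over $\mathbb Z_p$, with first $m$ columns $B_p$. We write $d_p,h_p,D_p$ for the $p$-parts of $d,|h|,D$.

Suppose $g(B_p)=p^\nu$. Adding a uniform element of $p^\nu\mathbb Z_p^n$ to the last column preserves its law and preserves $d(M_p)$. It adds a uniform element of $p^{2\nu}\mathbb Z_p$ to the determinant. So $W_{p,\nu}$ is the density of $\det M_p$ on the event $\{g(B_p)=p^\nu,\ d(M_p)=d_p\}$.

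Scaling the last column by a unit shows that $W_{p,\nu}$ is constant on $h\mathbb Z_p^\times$. This set has measure $h_p^{-1}(1-1/p)$. Therefore
$$\sum_\nu W_{p,\nu}(h)=\frac{\mathbb P\big(d(M_p)=d_p,\ \det M_p\in h\mathbb Z_p^\times\big)}{h_p^{-1}(1-1/p)}.$$
If no Smith form corresponds to $(h,d)$, this vanishes for some $p$. Otherwise, by (4), it equals
$$L(D_p)\,h_p^{1-n}\prod_{i=2}^n(1-p^{-i}).$$
The product over $p$ is $w(D)$. This proves (16).

### Step 4: the real factor and the terms $t>T$

Condition on all entries of $\widetilde M$ except the bottom right one. Let $F_0$ and $F_0^*$ be the conditional versions of $F$ and $F^*$; each has total mass at most $2$. By Lemma 9, (12) and (16), the conditionings with an irregular top left block contribute $O(R^{-2}\log R)$ to the sums in (11) and (14).

Suppose the block is regular, with determinant $\Delta$, and put $H=\sqrt k|\Delta|$. By (1), the density of the corner entry has total variation at most $R/k$. So the conditional density $\gamma$ of $\det\widetilde M$ has total variation at most $R/(k|\Delta|)$. Together with the bound on $\sigma$ in Step 2, this gives
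$$\sum_h|F_0(h+1)-F_0(h)|\le\frac R{k|\Delta|},\qquad F_0(h)=0\ \text{ unless }|h|\ll kR^6|\Delta|. \tag{17}$$

The values $F_0(h)$ and $F_0^*(h)$ are the averages of $\gamma$ over $[h-\frac12,h+\frac12]$ and $[h-H,h]$. They differ by at most the variation of $\gamma$ on $[h-H,h+\frac12]$. Hence
$$\|F_0-F_0^*\|_1\ll \frac{HR}{k|\Delta|}=R^{-99}.$$
Since the weights are $O(\log R)$, we may replace $F^*$ by $F$ in (14).

It remains to add the terms $t>T$. By (15), their conditional contribution is at most
$$\sum_{t>T}\mathbb P(\hat g=t)\,\lambda_t,\qquad \lambda_t=t\sum_{h\in t\mathbb Z\setminus\{0\}}F_0(h).$$
By (17) and the argument for (2), we have $\lambda_t\le1+tR/(k|\Delta|)$, and $\lambda_t=0$ unless $t\ll kR^6|\Delta|$. So $\lambda_t\le2$ for $t\le\sqrt k$, and $\lambda_t\ll R^7$ for all $t$. By (6), the contribution is
$$\ll T^{-3/4}+R^7k^{-3/8}\ll R^{-2}.$$

Combining this with (13), (14) and (16) proves (11), and hence Theorem 1. ∎

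## 6. Proofs of the corollaries

### Proof of Corollary 3

By Theorem 1, the probability equals $\sum_{h\ne0}F(h)\mu^2(|h|)w(h)+O(1/R)$. For square-free $h$, (12) gives
$$w(h)=\kappa_n^{-1}\prod_{p\mid h}c_p,\qquad c_p=1+p^{-1}+\dots+p^{1-n}.$$
Thus $\sum_{h\ge1}\mu^2(h)w(h)h^{-s}=\kappa_n^{-1}\zeta(s)G(s)$, where
$$G(s)=\sum_{\ell\ge1}\frac{b_\ell}{\ell^{s}}=\prod_p\big(1+(c_p-1)p^{-s}-c_pp^{-2s}\big).$$
Since $0\le c_p-1\le2/p$, we have $\sum_\ell|b_\ell|\ell^{-2/3}\ll1$. Also $G(1)=\prod_p(1-p^{-n-1})=1/\zeta(n+1)$. Therefore
$$\sum_{1\le h\le x}\mu^2(h)w(h)=\kappa_n^{-1}\sum_\ell b_\ell\lfloor x/\ell\rfloor=\frac x{\kappa_{n+1}}+O(x^{2/3}).$$

Condition as in Step 4 of Section 5. For a regular block, partial summation and (17) give
$$\Big|\sum_{h\ne0}F_0(h)\mu^2(|h|)w(h)-\frac1{\kappa_{n+1}}\Big|\ll\frac{R\,(kR^6|\Delta|)^{2/3}}{k|\Delta|}\le R^5k^{-1/3}.$$
Irregular blocks contribute $O(R^{-2}\log R)$. ∎

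### The real factor in the uniform model

In the uniform model, the entries of $\widetilde M$ are uniform on $[-k-\frac12,k+\frac12]$. Given the first $n-1$ columns, $\det\widetilde M$ is a sum of independent centered uniform variables, so it has an even log-concave density. Hence $F$ is even and nonincreasing in $|h|$.

Define a random integer $V\ge0$ by $\mathbb P(V=j)=(2j+1)(F(j)-F(j+1))$. Then $F(h)=\mathbb E\big[\mathbf 1_{|h|\le V}/(2V+1)\big]$. For every set $\mathcal S$ of nonsingular Smith forms, Theorem 1 gives
$$\mathbb P(\mathrm{SNF}(M)\in\mathcal S)=\mathbb E\Big[\frac2{2V+1}\sum_{D\in\mathcal S,\ \det D\le V}w(D)\Big]+O(1/R). \tag{18}$$

Put $\lambda=n\log(k\sqrt n)$. Hadamard's inequality gives $V\le e^{\lambda+O(n)}$.

For a lower bound we use Ball's theorem [B]: a central section of codimension $j$ of a cube of side $1$ has volume at most $2^{j/2}$. Parallel sections are no larger, by Brunn's theorem. So the projection of a column of $\widetilde M$ onto any $j$-dimensional subspace has density at most $k^{-j}$.

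A Euclidean ball of radius $uk\sqrt j$ in $\mathbb R^j$ has volume at most $(5uk)^j$. Hence the distance $\delta$ from a column to a fixed subspace of codimension $j$ satisfies $\mathbb P(\delta\le uk\sqrt j)\le5u$. This gives $\mathbb E\,\delta^{-1/2}\ll(k\sqrt j)^{-1/2}$.

Write $|\det\widetilde M|$ as the product of the distances from each column to the span of the earlier ones. We obtain $\mathbb E|\det\widetilde M|^{-1/2}\le e^{-\lambda/2+O(n)}$. Also $\mathbb P(V\le x)\le\mathbb P(|\det\widetilde M|\le x+\frac12)$. So for fixed $\varepsilon\in(0,1)$ and $k$ large in terms of $\varepsilon$ alone, Markov's inequality gives
$$\mathbb P\big(e^{(1-\varepsilon)\lambda}\le V\le e^{(1+\varepsilon)\lambda}\big)\ge1-e^{-\varepsilon\lambda/4}. \tag{19}$$

### Proof of Corollary 4

Let $\mathcal S$ be the set of Smith forms with prime determinant. We have $w(p)=\kappa_n^{-1}(1+O(1/p))$. So the bracket in (18) is bounded, and by the prime number theorem it equals $(1+o(1))/(\kappa_n\log V)$ as $V\to\infty$.

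By (19), its expectation is $(1+o(1))/(\kappa_n\lambda)$. Finally, $1/R=o(1/\lambda)$ when $n\le k^{1/400}$. ∎

### Proof of Corollary 5

(a) Summing over $D$ in Theorem 1 gives
$$\sum_{h\ne0}|\mathbb P(\det M=h)-F(h)w(h)|\ll1/R.$$
So the joint law of $(\det M,\mathrm{SNF}(M))$ is within $O(1/R)$ in $\ell^1$ of $\mathbb P(\det M=h)\,w(D)/w(h)$. The ratio $w(D)/w(h)$ is the proportion of sublattices of index $|h|$ whose quotient is isomorphic to $\operatorname{coker}D$.

(b) By the first equality in (12), $\sum_{1\le h\le x}w(h)\sim x$. By partial summation, the number of sublattices of index at most $x$ is asymptotic to $\kappa_nx^n/n$.

Let $\mathcal S$ be the set of Smith forms with the given property. By hypothesis,
$$\sum_{D\in\mathcal S,\ \det D\le x}L(D)=(\beta+o(1))\,\kappa_nx^n/n.$$
Partial summation gives $\sum_{D\in\mathcal S,\ \det D\le x}w(D)=(\beta+o(1))x$. By (19), $V\to\infty$ in probability, and (18) finishes the proof. ∎
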